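\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title{Mutation equivalence of full exceptional sequences is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exceptional sequence, braid group action, gentle algebra, spherical twist, word problem}

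\begin{abstract}
We show that the orbits of the braid group on full exceptional sequences cannot be classified by an algorithm, even within a single category. Over any field, we construct a finite-dimensional algebra of finite global dimension for which it is undecidable whether a given full exceptional sequence in the derived category is an iterated mutation of the sequence of indecomposable projective modules. We start from the gentle algebras with which Chang--Haiden--Schroll disproved the transitivity conjecture of Bondal--Polishchuk. The proof combines an analogue of Whitehead's lemma, which turns commutators of autoequivalences into braids, with an invariant of braid group orbits defined over a noncommutative group ring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A full exceptional sequence plays the role of a basis in a triangulated category, and mutations play the role of elementary transformations. Mutations generate an action of the braid group $\mathfrak B_n$ on the full exceptional sequences of length $n$, see~\cite{Bon}. In~\cite{BP}, Bondal and Polishchuk proposed that this action accounts for all of them.

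\begin{conjecture}[Bondal--Polishchuk]\label{conj:bp}
Any two full exceptional sequences in a triangulated category are related by mutations and shifts.
\end{conjecture}

This is true for hereditary algebras~\cite{CB,Rin}, for del Pezzo surfaces~\cite{KO}, for the second Hirzebruch surface~\cite{IOU}, for gentle algebras of genus zero~\cite{CS}, and for Fano threefolds with a full exceptional sequence of length four~\cite{NV}. It is false in general. Chang, Haiden and Schroll~\cite{CHS} found gentle algebras with infinitely many orbits, see also~\cite{NT}. Nordskova~\cite{Nor} then found a smooth projective threefold with the same property, and Ouchi and Yoshida~\cite{OY} gave further examples. In these examples the orbits are told apart by a symmetry of the category which fixes one sequence and moves another.

The conjecture was meant to answer the question of when two full exceptional sequences are related by mutations, and this question survives the counterexamples. One might hope to settle it by a longer list of invariants. We prove that this is impossible.

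\begin{theorem}\label{thm:intro1}
Over every field there is a finite-dimensional algebra $B$, given by an acyclic quiver with relations, for which both of the following problems are undecidable.
\begin{enumerate}
\item Given a full exceptional sequence in $D^b(B)$, decide whether it lies in the braid group orbit of the sequence $\mathbf P$ of indecomposable projective modules.
\item Given an exceptional object of $D^b(B)$, decide whether it is a member of some sequence in this orbit.
\end{enumerate}
\end{theorem}

Here $B$ is fixed and defined over the prime field, and objects are given as complexes of projective modules over the prime field. The theorem follows from Theorem~\ref{thm:main} in the main text, which reduces the word problem of any finitely presented group to problems (1) and (2) for a suitable algebra.

The proof has two parts: we have to produce braids when a word is trivial, and to exclude them when it is not. The braids come from the following general statement, which shows that non-transitivity can disappear when a category is enlarged.

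\begin{theorem}\label{thm:intro2}
Let $\Lambda$ be a finite-dimensional algebra of finite global dimension and $\mathbf X$ a full exceptional sequence in $D^b(\Lambda)$. Let $h$ be a product of commutators of standard autoequivalences. Then there are a triangulated category $\mathcal T\supset D^b(\Lambda)$ and an exceptional sequence $\mathbf Y$ in $\mathcal T$ such that $(\mathbf X,\mathbf Y)$ and $(h\mathbf X,\mathbf Y)$ are full and lie in the same orbit.
\end{theorem}

This is a consequence of Theorem~\ref{thm:whitehead}, in which a single $\mathcal T$ serves for the whole commutator subgroup of a finitely generated group $H$ of autoequivalences. We apply it to one of the gentle algebras of~\cite{CHS}, with $H$ a subgroup of a product of two free groups.

To exclude braids, we grade the category by a group $G$ which contains the given finitely presented group. The graded Grothendieck group is then a free $\Z G$-module with an Euler form. We construct an isometry of this form, and show that the property of being one of its eigenvectors is preserved by mutations. The isometry is not required to come from a functor. This is what allows it to depend on the word problem of $G$.

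Since the orbit of $\mathbf P$ can be enumerated, Theorem~\ref{thm:intro1} has the following consequences.

\begin{corollary}\label{cor:intro}
Let $B$ be as in Theorem~\ref{thm:intro1}.
\begin{enumerate}
\item The number of mutations needed to reach a sequence in the orbit of $\mathbf P$ is not bounded by any computable function of the size of that sequence.
\item No effectively enumerated family of computable invariants separates the orbit of $\mathbf P$ from all other orbits.
\end{enumerate}
\end{corollary}

Several ingredients have older sources. The subgroup $H$ is that of Mihailova~\cite{Mih}. Liberman and Teicher~\cite{LT} proved that the Hurwitz action on tuples in a product of free groups has an undecidable orbit problem. Their theorem does not carry over to our setting, because a braid which matches the reflections or twists attached to two exceptional sequences need not match the objects. Manolescu and Rozenblyum~\cite{MR} proved undecidability results for semifree dg algebras, where the category is part of the input. Our invariant is a numerical and graded form of~\cite[Lemma~5.7]{CHS}, and the sequence $\mathbf Z$ of Section~\ref{sec:gentle} comes from the boundary Dehn twist used in~\cite{CHS}. The passage from dg algebras to ordinary algebras in Section~\ref{sec:ordinary} is in the spirit of Orlov's embedding theorems~\cite{Orl}.

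\section{Exceptional sequences and graded Euler forms}\label{sec:graded}

We fix a field $\kk$. Modules are left modules, and we write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$. For a finite-dimensional dg algebra $A$, we denote by $\per A$ its perfect derived category. The main result of this section is Proposition~\ref{prop:invariant}.

\subsection{Mutations}

An object $X$ is \emph{exceptional} if $\Hom^*(X,X)=\kk$. A sequence $\mathbf X=(X_1,\ldots,X_n)$ of exceptional objects is \emph{exceptional} if $\Hom^*(X_j,X_i)=0$ for $i<j$. It is \emph{full} if the thick subcategory $\langle\mathbf X\rangle$ which it generates is the whole category. We consider sequences up to isomorphisms and shifts of their members.

The generators of the braid group and their inverses replace an adjacent pair $(X,Y)$ by $(Y,R_YX)$ or $(L_XY,X)$. These objects are defined by the triangles
\begin{equation}\label{eq:mutation}
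\Hom^*(X,Y)\otimes X\to Y\to L_XY,\qquad R_YX\to X\to \Hom^*(X,Y)^\vee\otimes Y .
\end{equation}
We write $\mathbf X\sim\mathbf X'$ if two sequences lie in the same orbit. The following description of iterated mutations is standard, see~\cite{Bon}.

\begin{lemma}\label{lem:block}
Let $(\mathbf X,\mathbf Y)$ be an exceptional sequence. Suppose that each member $Y_i$ of $\mathbf Y$ lies in a triangle $X\to Y_i\to Y_i'$ with $X\in\langle\mathbf X\rangle$ and $\Hom^*(\langle\mathbf X\rangle,Y_i')=0$. Then $(\mathbf X,\mathbf Y)\sim(\mathbf Y',\mathbf X)$. In particular, two adjacent blocks which are completely orthogonal can be exchanged.
\end{lemma}

A finite-dimensional algebra $B$ is \emph{directed} if its unit is a sum of orthogonal idempotents $e_1,\ldots,e_n$ with $e_iBe_i=\kk$ and $e_iBe_j=0$ for $i>j$. Such an algebra is given by an acyclic quiver with relations, and $\mathbf P=(Be_1,\ldots,Be_n)$ is a full exceptional sequence in $D^b(B)=\per B$.

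\subsection{Gradings}

Let $G$ be a group, not necessarily abelian, and let $r\mapsto\bar r$ be the anti-involution of $\Z G$ which inverts the elements of $G$. Suppose that $A$ carries a $G$-grading which is preserved by the differential. Let $\per^GA$ be the perfect derived category of graded dg modules. For $g\in G$ define $X\sh g$ by $X\sh g_{xg}=X_x$. The functor $U\colon\per^GA\to\per A$ which forgets the grading is exact, detects zero objects, and satisfies
\begin{equation}\label{eq:forget}
\Hom^*(UX,UY)=\bigoplus_{g\in G}\Hom^*(X\sh g,Y).
\end{equation}
The group $K^G(A)=K_0(\per^GA)$ is a right $\Z G$-module, with $[X]g=[X\sh g]$. It carries the Euler form
\[
\chi(X,Y)=\sum_{g\in G}\sum_{i\in\Z}(-1)^i\dim\Hom(X\sh g,Y[i])\;g\ \in\Z G ,
\]
which satisfies $\chi(\xi r,\eta r')=\bar r\,\chi(\xi,\eta)\,r'$. By an \emph{isometry} we mean a $\Z G$-linear automorphism of $K^G(A)$ which preserves $\chi$.

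A \emph{graded full exceptional sequence} is a sequence $\mathbf X$ in $\per^GA$ whose image under $U$ is a full exceptional sequence. Its classes form a basis of $K^G(A)$. Indeed, take any object and form successively the cones of the evaluation maps from the shifts of $X_n,\ldots,X_1$. The result is orthogonal to all $X_i\sh g$, hence zero. So the classes span, and they are independent because their Gram matrix is unitriangular.

\subsection{An invariant of orbits}

\begin{definition}
A \emph{numerical symmetry} of a graded full exceptional sequence $\mathbf X$ is an isometry $J$ such that $J[X_i]=[X_i]u_i$ for some elements $u_i\in G$ with $u_i^2=1$. A class $\xi$ is an \emph{eigenvector} of $J$ if $J\xi=\xi u$ for some $u\in G$.
\end{definition}

\begin{proposition}\label{prop:invariant}
Let $J$ be a numerical symmetry of $\mathbf X$ and let $Z\in\per^GA$. If $UZ$ is a member of a sequence in the orbit of $U\mathbf X$, then $[Z]$ is an eigenvector of $J$.
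\end{proposition}

\begin{proof}
By~\eqref{eq:forget}, the triangles~\eqref{eq:mutation} lift to $\per^GA$. Writing $c=\chi(X,Y)$, we get
\[
[L_XY]=[Y]-[X]c,\qquad [R_YX]=[X]-[Y]\bar c .
\]
Suppose that $J[X]=[X]u$ and $J[Y]=[Y]u'$. Since $J$ is an isometry, we have $uc=cu'$, and hence $u'\bar c=\bar cu$. It follows that $J[L_XY]=[L_XY]u'$ and $J[R_YX]=[R_YX]u$. By induction, each member of a sequence in the orbit has a graded lift whose class is an eigenvector.

It remains to compare two lifts, which is done by a standard argument, compare~\cite{GG}. If $UZ\cong UZ'$ is exceptional, then the left side of~\eqref{eq:forget} for $Z'$ and $Z$ is spanned by an isomorphism, and so this isomorphism is homogeneous. Thus $Z\cong Z'\sh g$ for some $g$. The set of eigenvectors is stable under right multiplication by $\pm G$, which completes the proof.
\end{proof}

\section{Braid group actions on glued categories}\label{sec:glue}

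Let $\Lambda$ be a finite-dimensional algebra of finite global dimension. Let $M_1,\ldots,M_r$ be bounded complexes of finite-dimensional bimodules such that the functors $h_j=M_j\otimes^L_\Lambda-$ are autoequivalences of $D^b(\Lambda)$, and put $M_0=\Lambda$. Denote by $\mathcal E$ the set of full exceptional sequences in $D^b(\Lambda)$, and by $H$ the group of permutations of $\mathcal E$ generated by the $h_j$.

Let $V$ be the ordered set $\{+,-,0,1,\ldots,r\}$. Define a dg algebra $A$, with orthogonal idempotents $1_v$ for $v\in V$, by
\begin{equation}\label{eq:glue}
1_vA1_v=\Lambda,\qquad 1_+A1_j=\Lambda,\qquad 1_-A1_j=M_j\qquad(0\le j\le r),
\end{equation}
all other components being zero. The functors $X\mapsto X^v=A1_v\otimes^L_\Lambda X$ from $D^b(\Lambda)$ to $\per A$ satisfy
\begin{equation}\label{eq:gluehom}
\Hom^*(X^v,Y^{v'})=\Hom^*(X,\,1_vA1_{v'}\otimes^L_\Lambda Y).
\end{equation}
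So they are fully faithful, and their images $\mathcal A_v$ form a semi-orthogonal decomposition of $\per A$. For $\lambda\in\mathcal E^V$, we obtain a full exceptional sequence $\mathbf E(\lambda)$ in $\per A$ by placing $\lambda_v$ in $\mathcal A_v$ for each $v$. In this section we prove the following.

\begin{theorem}\label{thm:whitehead}
Suppose that $\lambda,\lambda'\in\mathcal E^V$ agree outside one vertex $v$, and that $\lambda'_v=h\lambda_v$ with $h\in[H,H]$. Then $\mathbf E(\lambda)\sim\mathbf E(\lambda')$.
\end{theorem}

Theorem~\ref{thm:intro2} is the case $v=+$. The proof rests on a version for blocks of the fact that $\sigma_1^3$ acts trivially on the exceptional pairs of the quiver $A_2$.

\begin{lemma}\label{lem:exchange}
Let $\langle\mathcal B_1,\mathcal B_2\rangle$ be a semi-orthogonal decomposition, with $\Hom^*(\mathcal B_2,\mathcal B_1)=0$. Suppose that the right adjoint of the inclusion of $\mathcal B_1$ restricts to an equivalence $\phi\colon\mathcal B_2\to\mathcal B_1$. Then
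\[
(\phi\mathbf Y,\mathbf Y')\sim(\phi\mathbf Y',\mathbf Y)
\]
for any two full exceptional sequences $\mathbf Y,\mathbf Y'$ in $\mathcal B_2$.
\end{lemma}

\begin{proof}
For $Y\in\mathcal B_2$, complete the counit to a triangle $\phi Y\to Y\to CY$. Then $C$ is an exact functor, and $\Hom^*(\mathcal B_1,CY)=0$. For $Y,Y'\in\mathcal B_2$, the map
\[
\Hom^*(Y',Y)\to\Hom^*(\phi Y',Y)=\Hom^*(\phi Y',\phi Y)
\]
is bijective, so $\Hom^*(CY',Y)=0$. We may therefore apply Lemma~\ref{lem:block} in turn to the triangles
\[
\phi Y'\to Y'\to CY',\qquad CY[-1]\to\phi Y\to Y,\qquad Y'\to CY'\to\phi Y'[1].
\]
This gives $(\phi\mathbf Y,\mathbf Y')\sim(C\mathbf Y',\phi\mathbf Y)\sim(\mathbf Y,C\mathbf Y')\sim(\phi\mathbf Y',\mathbf Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whitehead}]
The wreath product $H^V\rtimes\operatorname{Sym}(V)$ acts on $\mathcal E^V$. Let $\Pi$ be the subgroup of those $\pi$ for which $\mathbf E(\pi\lambda)\sim\mathbf E(\lambda)$ for all $\lambda$.

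The blocks $\mathcal A_+$ and $\mathcal A_-$ are completely orthogonal, and so are $\mathcal A_0,\ldots,\mathcal A_r$. Hence we can make $\mathcal A_\pm$ adjacent to $\mathcal A_j$, apply Lemma~\ref{lem:exchange}, and restore the order of the blocks. By~\eqref{eq:gluehom}, this shows that $\Pi$ contains the maps
\[
(\lambda_+,\lambda_j)\mapsto(\lambda_j,\lambda_+),\qquad
(\lambda_-,\lambda_j)\mapsto(h_j\lambda_j,h_j^{-1}\lambda_-),
\]
where the remaining coordinates are unchanged. The maps of the first kind, together with the map of the second kind for $j=0$, generate $\operatorname{Sym}(V)$. It follows that $\Pi$ contains the element of $H^V$ with entries $h_j$ and $h_j^{-1}$ at any two vertices and $1$ elsewhere.

We conclude as in Whitehead's lemma. Choose distinct vertices $v,v',v''$ and let $h,h'\in H$. Taking products, we find an element of $\Pi\cap H^V$ which is supported on $\{v,v'\}$ and has entry $h$ at $v$. Likewise we find one which is supported on $\{v,v''\}$ and has entry $h'$ at $v$. Their commutator is supported on $v$ and has entry $[h,h']$.
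\end{proof}

\section{Actions of free groups on a gentle algebra}\label{sec:gentle}

Let $Q$ be a group generated by elements $x_1,\ldots,x_l$ with $x_j^2=1$, and put $G=Q\times\{1,\epsilon\}$ with $\epsilon^2=1$. Let $F$ be the free group on the letters $x_1,\ldots,x_l$. Define a homomorphism
\[
\theta\colon F\to\pm Q\subset(\Z G)^\times,\qquad x_j\mapsto-x_j .
\]
A functor is \emph{graded} if it is the derived tensor product with a bounded complex of finite-dimensional graded bimodules. Such a functor acts on both $D^b(\Lambda)$ and $\per^G\Lambda$. The aim of this section is the following.

\begin{theorem}\label{thm:gentle}
There are a $G$-graded gentle algebra $\Lambda$, a graded full exceptional sequence $\mathbf Z$ with a numerical symmetry $J_1$, a member $Z$ of $\mathbf Z$, and graded autoequivalences $\phi(f,f')$ for $f,f'\in F$, with these properties.
\begin{enumerate}
\item The $\phi(f,f')$ define actions of $F\times F$ on the isomorphism classes of objects of $D^b(\Lambda)$ and, by isometries, on $K^G(\Lambda)$.
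\item If $\theta(f)=\theta(f')$, then $\phi(f,f')$ commutes with $J_1$ on $K^G(\Lambda)$.
\item If $\theta(f)\in Q\setminus\{1\}$, then $[\phi(f,1)Z]$ is not an eigenvector of $J_1$.
\end{enumerate}
\end{theorem}

\subsection{The algebra}

Let $\Lambda_n\subset\mathsf M=M_n(\kk)\times M_n(\kk)$ be the algebra of pairs of upper triangular matrices with equal diagonals. It has a basis consisting of the idempotents $e_i=(E_{ii},E_{ii})$ and the elements $a_{ij}=(E_{ij},0)$ and $b_{ij}=(0,E_{ij})$ for $i<j$. This is the gentle algebra with quiver $1\rightrightarrows2\rightrightarrows\cdots\rightrightarrows n$ and relations $ab=ba=0$. It belongs to the double cover of the disk branched over $n$ points, see~\cite{CHS}.

Put $m=l+4$, $n=2m$ and $\Lambda=\Lambda_n$. Define $g_1,\ldots,g_n\in G$ by
\[
(g_1,\ldots,g_m)=(1,1,x_1,\ldots,x_l,1,1),\qquad g_{m+i}=\epsilon g_i .
\]
We call $\{1,\ldots,m\}$ and $\{m+1,\ldots,n\}$ the two \emph{halves}. Since $g_i^2=1$, the rule $\deg a_{ij}=1$, $\deg b_{ij}=g_ig_j$ defines a $G$-grading on $\Lambda$.

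Let $P_i=\Lambda e_i$ and $p_i=[P_i]$. Right multiplication gives graded maps $a\colon P_i\to P_j$ and $b\colon P_i\sh{g_ig_j}\to P_j$ for $i<j$. Hence
\begin{equation}\label{eq:gram}
\chi(p_i,p_j)=1+g_ig_j\ \ (i<j),\qquad\chi(p_i,p_i)=1,\qquad\chi(p_i,p_j)=0\ \ (i>j).
\end{equation}
As $g_i(1+g_ig_j)g_j=1+g_ig_j$, the formula $Jp_i=p_ig_i$ defines an isometry $J$.

We record two further consequences of~\eqref{eq:gram}. For $\xi=\sum p_i\xi_i$, put $\partial\xi=\sum\xi_i$ and $\partial'\xi=\sum g_i\xi_i$. Checking on the basis, we find
\begin{equation}\label{eq:skew}
\chi(\xi,\eta)+\overline{\chi(\eta,\xi)}=\overline{\partial\xi}\;\partial\eta+\overline{\partial'\xi}\;\partial'\eta ,
\end{equation}
and
\begin{equation}\label{eq:pair}
\chi(p_{i+1}-p_i,\xi)=-\xi_i-\xi_{i+1}\qquad\text{if }g_i=g_{i+1}.
\end{equation}
Call a class $c$ \emph{null} if $\partial c=\partial'c=\chi(c,c)=0$. By~\eqref{eq:skew}, a null class defines an isometry
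\[
t_c(\xi)=\xi-c\,\chi(c,\xi),
\]
with inverse $\xi\mapsto\xi+c\,\chi(c,\xi)$. If $c,c'$ are null and $\gamma=\chi(c,c')$ lies in $\pm G$, then $\chi(c',c)=-\gamma^{-1}$. Therefore
\begin{equation}\label{eq:transport}
t_ct_{c'}(c)=t_c(c+c'\gamma^{-1})=c'\gamma^{-1}.
\end{equation}

\subsection{Spherical objects}

Let $\mathbb S=\Lambda^\vee\otimes^L_\Lambda-$ be the Serre functor, where $\Lambda^\vee$ is the linear dual of $\Lambda$. For $d\ge1$, an object $C$ is \emph{$d$-spherical} if $\Hom^*(C,C)\cong\kk\oplus\kk[-d]$ and $\mathbb SC\cong C[d]$. By~\cite[Section~2]{ST}, the twist
\[
T_CX=\operatorname{Cone}(\Hom^*(C,X)\otimes C\to X)
\]
along a spherical object is an autoequivalence, and twists along orthogonal spherical objects commute up to isomorphism.

Suppose that $C$ is a complex of graded projective modules. Then $T_C$ is given by the complex of graded bimodules $\operatorname{Cone}(C\otimes_\kk\Hom_\Lambda(C,\Lambda)\to\Lambda)$, and its inverse by the dual complex. So both are graded, and $[T_CX]=[X]-[C]\chi(C,X)$.

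Let $i<j<k$ lie in the same half, with $g_i=g_k\in\{1,\epsilon\}$, and put $x=g_ig_j$. Consider the following complexes, both ending in degree zero:
\[
C_{ik}=\bigl[P_i\xrightarrow{\,a+b\,}P_k\bigr],\qquad
C_{ijk}=\bigl[P_i\sh x\xrightarrow{(b,a)}P_j\oplus P_j\sh x\xrightarrow{(a,b)}P_k\bigr].
\]
The first is also defined when $k=i+1$. Their classes are
\[
[C_{ik}]=p_k-p_i,\qquad[C_{ijk}]=p_k-p_j(1+x)+p_ix .
\]

\begin{lemma}\label{lem:spherical}
These objects are $1$-spherical. Their classes $c$ are null, and $t_c$ commutes with $J$. Two such objects which belong to different halves are orthogonal.
\end{lemma}

\begin{proof}
The subalgebra $\Lambda\subset\mathsf M$ has dimension $n^2$. It is isotropic for the nondegenerate invariant form $((y,z),(y',z'))\mapsto\operatorname{tr}(yy')-\operatorname{tr}(zz')$. This gives an exact sequence of bimodules
\[
0\to\Lambda\to\mathsf M\to\Lambda^\vee\to0 .
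\]
We have $\mathsf M\otimes_\Lambda P_i=\kk^n\oplus\kk^n$, and the maps $a$ and $b$ become the two projections. So $\mathsf M\otimes_\Lambda C$ is acyclic for both kinds of complexes $C$, and therefore $\mathbb SC\cong C[1]$.

Up to shift, $C$ is the cone of a nonzero morphism in an exceptional pair. This pair is $(P_i,P_k)$ in the first case and $(P_i,L_{P_j}P_k[-1])$ in the second. In both cases its $\Hom^*$ is $\kk^2$ in degree zero; in the second case this is because $\Hom(P_i,P_j^2)\to\Hom(P_i,P_k)$ is a surjection $\kk^4\to\kk^2$. The cone of a nonzero morphism in such a pair has endomorphisms $\kk\oplus\kk[-1]$. Thus $C$ is $1$-spherical.

Let $c=[C]$. Using $x(1+x)=1+x$, we get $\partial c=\partial'c=0$ and $Jc=cg_i$. The last equality gives $Jt_cJ^{-1}=t_{Jc}=t_c$. By~\eqref{eq:gram}, the value $\chi(c,c)$ is $2-2=0$ in the first case, and $(4+2x)-4(1+x)+2x=0$ in the second.

Finally, there are no morphisms from the second half to the first. By Serre duality there are none between the two spherical objects in the other direction either.
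\end{proof}

\subsection{The action}

Put
\[
\delta_1=p_m-p_{m-1},\qquad\delta_2=p_{m+2}-p_{m+1}.
\]
These classes are null, and $\chi(\delta_1,\delta_2)=\chi(\delta_2,\delta_1)=0$.

\begin{lemma}\label{lem:action}
There are graded autoequivalences $\phi(f,f')$ satisfying Theorem~\ref{thm:gentle}(1) which commute with $J$ and satisfy
\[
\phi(f,f')\,\delta_1=\delta_1\theta(f),\qquad\phi(f,f')\,\delta_2=\delta_2\theta(f').
\]
\end{lemma}

\begin{proof}
Fix a half, and number its vertices from $1$ to $m$. Consider the spherical objects
\[
D=C_{1,2},\qquad D'=C_{m-1,m},\qquad S=C_{2,m-1},\qquad S_j=C_{2,j+2,m-1}\quad(1\le j\le l),
\]
with classes $d,d',s,s_j$. By~\eqref{eq:pair} and~\eqref{eq:skew},
\[
\chi(d,s)=1,\qquad\chi(s,d')=1,\qquad\chi(d',s_j)=-1,\qquad\chi(s_j,d)=x_j .
\]
Put $\alpha=T_ST_{D'}T_DT_S$ and $\beta_j=T_{S_j}T_DT_{D'}T_{S_j}$. Applying~\eqref{eq:transport} twice in each case, we obtain $\alpha(d)=d'$ and $\beta_j(d')=-dx_j$. Hence
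\[
\alpha\beta_j(d')=-d'x_j,\qquad\beta_j\alpha(d)=-dx_j .
\]

Now let $\phi(x_j,1)$ be $\alpha\beta_j$ formed in the first half, where $d'=\delta_1$. Let $\phi(1,x_j)$ be $\beta_j\alpha$ formed in the second half, where $d=\delta_2$. Define $\phi(f,f')$ by composition. By Lemma~\ref{lem:spherical}, twists from different halves commute, both on objects and on $K^G(\Lambda)$. By the same lemma, all of them commute with $J$, those from the first half fix $\delta_2$, and those from the second half fix $\delta_1$. The claim follows.
\end{proof}

\subsection{The sequence $\mathbf Z$}

The four modules $P_{m-1},\ldots,P_{m+2}$ generate a subcategory $\mathcal D\simeq D^b(\Lambda_4)$. It contains the graded complex
\[
W=\bigl[P_{m-1}\xrightarrow{\,b\,}P_m\xrightarrow{\,a\,}P_{m+1}\xrightarrow{\,b\,}P_{m+2}\bigr],\qquad[W]=\delta_1+\delta_2 .
\]
In $D^b(\Lambda_4)$, this is the projective resolution of the module $\kk^4$ on which a pair of matrices acts through its first entry. The Serre functor of $\Lambda_4$ takes it to the injective coresolution of the same module, placed in degrees $-3,\ldots,0$. Moreover $\Hom^*(W,W)$ is the cohomology of $\kk\xrightarrow0\kk\xrightarrow1\kk\xrightarrow0\kk$. So $W$ is $3$-spherical in $\mathcal D$.

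Let $\mathbf Z=(Z_1,\ldots,Z_n)$ be obtained from $(P_1,\ldots,P_n)$ by applying $T_W$ to these four modules. Since $T_W$ is an autoequivalence of $\mathcal D$, this is a graded full exceptional sequence. Put $\tau=t_{\delta_1+\delta_2}$. By~\eqref{eq:pair}, $\tau$ fixes the classes of the other projective modules, so $[Z_i]=\tau p_i$ for all $i$. Therefore
\[
J_1=\tau J\tau^{-1}
\]
is a numerical symmetry of $\mathbf Z$. We take $Z=Z_{m+1}$, whose class is $z=p_{m+2}+\delta_1$.

\begin{proof}[Proof of Theorem~\ref{thm:gentle}]
Part (1) is contained in Lemma~\ref{lem:action}. For $\gamma\in\pm Q$, put
\[
\Theta_\gamma(\xi)=\bigl(\delta_1\gamma\,\chi(\delta_2,\xi)+\delta_2\gamma^{-1}\chi(\delta_1,\xi)\bigr)(1-\epsilon),\qquad J_\gamma=(1-\Theta_\gamma)J .
\]
This agrees with the previous meaning of $J_1$. Indeed, $J\delta_1=\delta_1$ and $J\delta_2=\delta_2\epsilon$, so
\[
\tau J\tau^{-1}=t_{\delta_1+\delta_2}\,t_{\delta_1+\delta_2\epsilon}^{-1}\,J .
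\]
Expanding the first two factors, and using that $\chi$ vanishes on the span of $\delta_1$ and $\delta_2$, gives $1-\Theta_1$.

Let $h$ be the isometry induced by $\phi(f,f')$. By Lemma~\ref{lem:action},
\begin{equation}\label{eq:conj}
hJ_1h^{-1}=J_{\theta(f)\theta(f')^{-1}} .
\end{equation}
This proves (2).

For (3), take $f'=1$ and put $\gamma=\theta(f)^{-1}\in Q\setminus\{1\}$. By~\eqref{eq:conj} applied to $h^{-1}$, the class $hz$ is an eigenvector of $J_1$ if and only if $z$ is an eigenvector of $J_\gamma$. We have $Jz=p_{m+2}\epsilon+\delta_1$. By~\eqref{eq:pair}, $\chi(\delta_2,Jz)=-\epsilon$ and $\chi(\delta_1,Jz)=0$. Hence
\[
J_\gamma z=p_{m+2}\,\epsilon+\delta_1(1-\gamma+\gamma\epsilon).
\]
If this equals $zu$, then $u=\epsilon$ and $(1-\gamma)(1-\epsilon)=0$. The latter is false in $\Z G$, since $\gamma\in Q\setminus\{1\}$.
\end{proof}

\begin{remark}
The class $z$ is not an eigenvector of $J$. So Proposition~\ref{prop:invariant} shows that $\mathbf Z$ is not in the orbit of the projective modules. This recovers the non-transitivity found in~\cite{CHS} for these algebras, from the Euler form alone.
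\end{remark}

\section{From dg algebras to directed algebras}\label{sec:ordinary}

The algebra~\eqref{eq:glue} has a differential. In this section we remove it, by regarding complexes as modules over a larger algebra, and we keep the numerical symmetry.

\begin{proposition}\label{prop:ordinary}
Let $A$ be a finite-dimensional $G$-graded dg algebra and $\mathbf E$ a graded full exceptional sequence with a numerical symmetry $J$. Then there are a $G$-graded directed algebra $B$, a numerical symmetry $J_B$ of its sequence $\mathbf P$ of projective modules, and a fully faithful exact functor $\Phi\colon\per A\to D^b(B)$, such that:
\begin{enumerate}
\item $(\Phi\mathbf E,\mathbf R)\sim\mathbf P$ for some exceptional sequence $\mathbf R$;
\item $\Phi$ lifts to the graded categories, and the induced map $K^G(A)\to K^G(B)$ is $\Z G$-linear, is injective, and intertwines $J$ with $J_B$.
\end{enumerate}
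\end{proposition}

\begin{proof}
Let $\mathbf E=(E_1,\ldots,E_n)$ and $J[E_i]=[E_i]u_i$. We first choose a convenient model for $A$. Represent the $E_i$ by finitely generated semifree graded modules. In the opposite of their dg endomorphism algebra, take the subalgebra spanned by the identities $e_i$ and the complexes $\Hom^\bullet(E_i,E_j)$ with $i<j$. The inclusion of this subalgebra is a quasi-isomorphism. So we may assume that $E_i=Ae_i$, that $e_iAe_i=\kk$, and that $e_iAe_j=0$ for $i>j$. After shifting each $E_i$ by a suitable amount, we may also assume that $A$ lies in cohomological degrees $\ge0$.

Let $c_{ij}^d\in\Z G$ be the graded dimension of $e_iA^de_j$. We claim that we can arrange
\begin{equation}\label{eq:pad}
u_i\,c_{ij}^d\,u_j=c_{ij}^d\qquad\text{for all }i,j,d .
\end{equation}
Fix $i<j$. The map $c\mapsto u_icu_j$ is an involution of $\Z G$ which preserves positivity of coefficients. It fixes $\sum_d(-1)^dc_{ij}^d=\chi(E_i,E_j)$. Let $d$ run from $0$ to the original top degree of $A$. At each step, add to $e_iAe_j$ a contractible complex in degrees $d$ and $d+1$, whose two terms have graded dimension $u_ic_{ij}^du_j$. Let its products with all off-diagonal elements be zero. This does not change the quasi-isomorphism type of $A$, and it makes $c_{ij}^d$ invariant. At the end all terms but the last are invariant, and so is the last, because the alternating sum has not changed.

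Choose $N$ such that $A^d=0$ for $d>N$. Let $\mathcal C$ be the abelian category of finite-dimensional dg $A$-modules concentrated in degrees $0,\ldots,N$, with chain maps as morphisms. For $0\le d\le N$, let $P_{i,d}$ be the dg module freely generated by an element $q=e_iq$ of degree $d$, modulo its part in degrees $>N$. Then $\Hom_{\mathcal C}(P_{i,d},X)=e_iX^d$. So the $P_{i,d}$ are projective generators of $\mathcal C$, and
\[
\Hom_{\mathcal C}(P_{i,d'},P_{j,d})=e_iA^{d'-d}e_j\oplus e_iA^{d'-d-1}e_j .
\]
Order them by increasing $i$ and, for fixed $i$, by decreasing $d$. We see that $\mathcal C$ is the module category of a $G$-graded directed algebra $B$, whose indecomposable projective modules are the $P_{i,d}$. By~\eqref{eq:pad}, the formula $J_B[P_{i,d}]=[P_{i,d}]u_i$ defines a numerical symmetry.

Write $\bar E_i$ for $Ae_i$ regarded as an object of $\mathcal C$. The maps which send each generator to the differential of the next one give a resolution
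\begin{equation}\label{eq:res}
0\to P_{i,N}\to\cdots\to P_{i,1}\to P_{i,0}\to\bar E_i\to0 .
\end{equation}
Let $\Tot\colon D^b(B)\to D(A)$ be the functor which takes total complexes. It sends $\bar E_i$ to $E_i$. By~\eqref{eq:res}, the complex $\mathrm{RHom}_B(\bar E_i,X)$ is $e_i\Tot X$, up to signs. So $\Tot$ induces a bijection $\Hom^*(\bar E_i,X)\to\Hom^*(E_i,\Tot X)$ for all $X$. It therefore restricts to an equivalence $\langle\bar E_1,\ldots,\bar E_n\rangle\to\per A$, and the same holds for graded modules. Let $\Phi$ be the inverse.

By~\eqref{eq:res}, we have $[\bar E_i]=\sum_d(-1)^d[P_{i,d}]$. These classes are linearly independent and satisfy $J_B[\bar E_i]=[\bar E_i]u_i$, which proves (2).

For $d\ge1$ we have $\Hom^*(P_{i,d},\bar E_i)=e_iA^de_i=0$. So Lemma~\ref{lem:block} and~\eqref{eq:res} give
\[
(P_{i,N},\ldots,P_{i,1},P_{i,0})\sim(\bar E_i,P_{i,N},\ldots,P_{i,1}).
\]
Do this for every $i$, and then move all members other than the $\bar E_i$ to the end by right mutations. This proves (1).
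\end{proof}

\section{Examples with undecidable braid group action}\label{sec:main}

We can now combine the previous three sections.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finitely presented group and $\kk$ a field. There are a directed algebra $B$, defined over the prime field of $\kk$, and an algorithm which attaches to every word $w$ in the generators of $\Gamma$ a full exceptional sequence $\mathbf X(w)$ in $D^b(B)$ and a member $X(w)$ of it, such that the following are equivalent:
\begin{enumerate}
\item $w=1$ in $\Gamma$;
\item $\mathbf X(w)\sim\mathbf P$;
\item $X(w)$ is a member of a sequence in the orbit of $\mathbf P$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first embed $\Gamma$ in a group generated by involutions. Let $y_1,\ldots,y_t$ be its generators, put $l=2t+1$, and let $F$ be free on $x_1,\ldots,x_l$. For a word $w$ in the $y_i$, let $\hat w\in F$ be obtained by substituting $x_{2i-1}x_{2i}$ for $y_i$. Let $\mathcal R\subset F$ consist of the words $x_j^2$ and the words $\hat\rho$, where $\rho$ runs over the relators of $\Gamma$. Put $Q=\langle x_1,\ldots,x_l\mid\mathcal R\rangle$. Then $Q=Q'*\Z/2$, where the second factor is generated by $x_l$.

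Every permutation of a set is a product of two permutations whose squares are the identity. Applying this to the left multiplications by the $y_i$ on $\Gamma$, we see that $w\mapsto\hat w$ induces an injection $\Gamma\to Q'$. Hence the commutator
\[
w^*=[\hat w,x_l]\in F
\]
is trivial in $Q$ if and only if $w=1$ in $\Gamma$.

Apply Theorem~\ref{thm:gentle} to $Q$. Let $H_0\subset F\times F$ be generated by the elements
\begin{equation}\label{eq:gens}
(x_j,x_j)\quad(1\le j\le l),\qquad(\rho,1)\quad(\rho\in\mathcal R).
\end{equation}
Conjugating the second kind by the first, we see that $H_0$ contains $(f,1)$ whenever $f$ is trivial in $Q$. Let $h_1,\ldots,h_r$ be the graded autoequivalences attached by $\phi$ to the elements~\eqref{eq:gens}, and form the $G$-graded dg algebra $A$ of~\eqref{eq:glue}. Let $\mathbf E$ be the sequence with $\mathbf Z$ at every vertex. Let $\mathbf E(w)$ be the sequence with $\phi(w^*,1)\mathbf Z$ at the vertex $+$ and with $\mathbf Z$ at all other vertices.

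Every $\rho\in\mathcal R$ has even length, so $\theta(\rho)=1$. By Theorem~\ref{thm:gentle}(2), each $h_j$ commutes with $J_1$. Let $\tilde J$ act as $J_1$ on each summand of $K^G(A)=\bigoplus_vK^G(\Lambda)$. By~\eqref{eq:gluehom}, $\tilde J$ is an isometry, and thus a numerical symmetry of $\mathbf E$. Let $B$, $J_B$, $\Phi$ and $\mathbf R$ be given by Proposition~\ref{prop:ordinary}, and put
\[
\mathbf X(w)=(\Phi\mathbf E(w),\mathbf R),\qquad X(w)=\Phi\bigl((\phi(w^*,1)Z)^+\bigr).
\]

All these constructions can be carried out over the prime field. Only the block at $+$ depends on $w$. It is obtained from finitely many fixed complexes by a sequence of twists and inverse twists which is read off from $w$. Since $\Phi$ is exact and fully faithful, each of them can be computed in $D^b(B)$ as the cone of an evaluation or coevaluation map, using the images of finitely many fixed spherical objects. So $\mathbf X(w)$ and $X(w)$ are computable from $w$.

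Suppose that (1) holds. Then $(\hat w,1)\in H_0$, and so
\[
(w^*,1)=[(\hat w,1),(x_l,x_l)]\in[H_0,H_0].
\]
Theorem~\ref{thm:whitehead} gives $\mathbf E(w)\sim\mathbf E$. Applying $\Phi$ and Proposition~\ref{prop:ordinary}(1), we obtain (2). It is clear that (2) implies (3).

Suppose that (1) fails. As $w^*$ has even length, we have $\theta(w^*)\in Q\setminus\{1\}$. By Theorem~\ref{thm:gentle}(3), the class of $(\phi(w^*,1)Z)^+$ is not an eigenvector of $\tilde J$. By Proposition~\ref{prop:ordinary}(2), the object $X(w)$ then has a graded lift whose class is not an eigenvector of $J_B$. Proposition~\ref{prop:invariant} shows that (3) fails.
\end{proof}

By the theorem of Novikov and Boone~\cite{Nov,Boo}, there is a finitely presented group whose word problem is undecidable. Applying Theorem~\ref{thm:main} to it proves Theorem~\ref{thm:intro1}.

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
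Mutations can be computed by linear algebra, and one can test in the same way whether two exceptional objects are isomorphic up to shift. A computable bound as in (1) would therefore decide membership in the orbit by a finite search. Given a family of invariants as in (2), we could enumerate the orbit and the invariants simultaneously, until we either meet the given sequence or separate it from $\mathbf P$. Both conclusions contradict Theorem~\ref{thm:intro1}.
\end{proof}

Our invariant needs a grading by a noncommutative group. The category $D^b(B)$ embeds in the derived category of a smooth projective variety~\cite{Orl}, but there is no reason for the grading to extend. Thus our method leaves open the geometric case.

\begin{question}
Is there a smooth projective variety $X$ for which mutation equivalence of full exceptional sequences in $D^b(\mathrm{Coh}(X))$ is undecidable?
\end{question}

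In the other direction, Theorem~\ref{thm:intro2} suggests a weaker form of Conjecture~\ref{conj:bp} which is not contradicted by our results.

\begin{question}
Let $\mathbf X$ and $\mathbf X'$ be full exceptional sequences in an enhanced triangulated category $\mathcal T$. Are there always a category $\mathcal T'\supset\mathcal T$ and an exceptional sequence $\mathbf Y$ such that $(\mathbf X,\mathbf Y)$ and $(\mathbf X',\mathbf Y)$ are full in $\mathcal T'$ and lie in the same orbit?
\end{question}

\end{document}
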